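\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cn}{\mathbb C}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Drinfel'd Twist and $q$-Deforming Maps\\
without the Knizhnik--Zamolodchikov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiore showed that the Drinfel'd twist turns the suitably rescaled generators
of the $sl(N)$-covariant Weyl or Clifford algebra into elements $A^i,A^+_j$
obeying the $U_hsl(N)$-covariant deformed commutation relations. His proof
evaluates the Knizhnik--Zamolodchikov coassociator by means of hypergeometric
functions. We give a short algebraic proof, valid for every twist. The matrix
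$1+(q^{\pm2}-1)AA^+$ represents $\R_{21}\R$ up to a factor, and all the
relations follow from its two eigenvalues and the coproduct of $\R_{21}\R$.
\end{abstract}

\section{Introduction}

The $sl(N)$-covariant Weyl and Clifford algebras have deformations that are
covariant under the quantum group $U_hsl(N)$ \cite{puwo,pusz,wezu}. A
\emph{deforming map} expresses the deformed generators as power series in $h$
with coefficients in the undeformed algebra. Cohomological rigidity shows that
such maps exist (see \cite{pillin}), but does not say what they look like or
how they fit with the symmetry.

Fiore \cite{fiore} answered both questions using the Drinfel'd twist
\cite{dr}. He rescales the undeformed generators by functions of the number
operator and multiplies them by a matrix representing the twist. His main
result, Theorem 1 of \cite{fiore}, states that the resulting elements
$A^i,A^+_j$ satisfy the deformed commutation relations (DCR). To prove it he
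selects a twist whose coassociator is given by the Knizhnik--Zamolodchikov (KZ)
equation and rewrites the DCR in terms of that coassociator. He then reduces the
KZ system to a Riccati equation, and this to a hypergeometric equation, whose
connection coefficients give the result.

Here we prove the same theorem, for all $N$ and for both statistics, by linear
algebra. After fixing the notation (Sect.~\ref{prel}), we observe that Fiore's
rescaling makes the double braiding $\R_{21}\R$ a linear function of the matrix
$AA^+$ (Sect.~\ref{cand}). The coproduct of $\R_{21}\R$ then gives two exchange
relations. Each of the three DCR follows on multiplying one of these by a
generator and cancelling an invertible factor (Sect.~\ref{real} and
Appendix~\ref{proofthm}). The proof uses neither the coassociator nor the
representation theory of $sl(N)$, and no result of \cite{fiore}. In
Sect.~\ref{concl} we comment on the $so(N)$ analogue, which is announced in
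\cite{fiore} without proof and turns out to need a correction.

The case $N=2$ was treated in Ref.~\cite{fiojmp} with an explicit formula for
the twist; see also \cite{bloh} for the coordinate algebra alone. For general
$N$ the later accounts \cite{fiorev} refer back to \cite{fiore}, and we know of
no other proof. Our two tools are not new in themselves. Matrices bilinear in
the deformed generators were used by Chu and Zumino \cite{chuzu} to realize
quantum group vector fields, with exchange relations and a characteristic
equation of the type met below; see also \cite{gusa}. Those works start from the
DCR, whereas we obtain the matrix from the twist and deduce the DCR. The
cancellation argument is the familiar one for Jucys--Murphy elements
\cite{okve,isog}, whose relation to $\R_{21}\R$ is explained in \cite{lera}.

\section{Preliminaries and notation}
\label{prel}

Repeated indices are summed. Upper signs refer to Weyl algebras and lower signs
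to Clifford algebras. We set
\[
q:=e^h,\qquad z:=q^{\pm2},\qquad (x)_z:=\frac{z^x-1}{z-1}.
\]

\subsection{The twist and the braid matrix}

Let $\g=sl(N)$, $N\ge2$, let $\rho$ be the defining representation on
$V=\cn^N$, with basis $e_i$, and let $P$ be the flip of $V\ot V$. Put
$t:=2E_{ij}\ot E_{ji}$, where $E_{ij}\in\g$ is the traceless part of the matrix
unit $e_{ij}$. Then $(\rho\ot\rho)(t/2)=P-1/N$.

By Drinfel'd's theorem \cite[Prop.~3.16]{dr}, $U_h\g$ can be identified as an
algebra with $U\g[[h]]$ in such a way that its coproduct and universal
$R$-matrix are
\begin{equation}
\Delta_h(x)=\F\Delta(x)\F^{-1},\qquad \R=\F_{21}\,q^{t/2}\F^{-1}
\label{twist}
\end{equation}
for some $\F=1+O(h)\in(U\g\ot U\g)[[h]]$. Here $\Delta$ is the coproduct of
$U\g$. We call any such $\F$ a twist, and fix one. Besides (\ref{twist}) we
need only the quasitriangularity axioms
\begin{equation}
(\Delta_h\ot\id)\R=\R_{13}\R_{23},\qquad
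(\id\ot\Delta_h)\R=\R_{13}\R_{12}.
\label{quasi}
\end{equation}

Let $F:=(\rho\ot\rho)\F$ and $P^F:=FPF^{-1}$. By (\ref{twist}), the braid
matrix is
\[
\hat R:=q^{1/N}P\,(\rho\ot\rho)\R=F\,Pq^P\,F^{-1}.
\]
Hence the matrix $T:=\pm q^{\pm1}\hat R$ equals $z$ on the eigenspace
$P^F=\pm1$ and $-1$ on the other eigenspace. In particular
\begin{equation}
T-z=-\tfrac{1+z}2\,(1\mp P^F),\qquad zT^{-1}=T-z+1 .
\label{hecke}
\end{equation}

\subsection{Undeformed and deformed Heisenberg algebras}

The Weyl or Clifford algebra $\A$ has generators $a^i,a^+_i$ ($i=1,\dots,N$)
and relations
\[
a^ia^j=\pm a^ja^i,\qquad a^+_ia^+_j=\pm a^+_ja^+_i,\qquad
a^ia^+_j=\delta^i_j\pm a^+_ja^i .
\]
The Jordan--Schwinger homomorphism $\sigma:U\g\to\A$ is defined by
$\sigma(x):=\rho(x)^i_j\,a^+_ia^j$ for $x\in\g$. Its image commutes with
$n:=a^+_ia^i$.

The DCR for elements $A^i,A^+_i$ are\footnote{Section 2.2 of \cite{fiore}
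writes $q\hat R$ for both statistics. The factor $q^{\pm1}$ is the one used in
the proof of the theorem there, and in \cite{fiojmp}. For the version with the
inverse matrix see Remark 2.}
\begin{equation}
\begin{aligned}
A^+_iA^+_j&=\pm(P^F)^{kl}_{ij}\,A^+_kA^+_l,\\
A^iA^j&=\pm(P^F)^{ji}_{kl}\,A^lA^k,\\
A^iA^+_j&=\delta^i_j\pm q^{\pm1}\hat R^{ik}_{jl}\,A^+_kA^l .
\end{aligned}
\label{dcr}
\end{equation}

Let $\Hh=\bigoplus_{m\ge0}\Hh_m$ be the Fock space of $\A$, with scalars
extended to the field $\cn((h))$. Thus $\Hh_m$ is the $m$-th symmetric or
exterior power of $V$, and $n=m$ on it. The elements of $\A[[h]]$ that we use
shift $n$ by a fixed amount, so they act on $\Hh$. Since the Fock representation
of $\A$ is faithful, identities among them may be checked on $\Hh$.

To remove the indices we collect the generators into maps
\[
a^+:V\ot\Hh\to\Hh,\quad e_i\ot\psi\mapsto a^+_i\psi,
\qquad
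a:\Hh\to V\ot\Hh,\quad \psi\mapsto e_i\ot a^i\psi ,
\]
and define $A^+,A$ in the same way. Then $a^+a=n$, while $aa^+$ is the matrix
$(a^ia^+_j)$. For any map $X$ we write $X_2:=\id_V\ot X$. On $V\ot V\ot\Hh$ the
matrices $T,\hat R$ act on the first two factors. By (\ref{hecke}), the
relations (\ref{dcr}) read
\begin{equation}
A^+A^+_2\,(T-z)=0,\qquad (T-z)\,A_2A=0,\qquad AA^+=1+A^+_2TA_2 .
\label{dcr2}
\end{equation}

\section{The candidate generators and the double braiding}
\label{cand}

Choose any $I,\tilde I\in\cn[n][[h]]$ such that
\begin{equation}
I(n)\,\tilde I(n)=\frac{(n+1)_z}{n+1};
\label{norm}
\end{equation}
the right-hand side is a power series in $h$ whose coefficients are polynomials
in $n$. Write $\F=\F^{(1)}\ot\F^{(2)}$ and $\F^{-1}=\F^{-1(1)}\ot\F^{-1(2)}$,
with sums understood. Fiore's generators are
\begin{equation}
A^+_i:=a^+_l\,\tilde I\,\sigma(\F^{-1(2)})\,\rho(\F^{-1(1)})^l_i,
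\qquad
A^i:=\rho(\F^{(1)})^i_l\,\sigma(\F^{(2)})\,I\,a^l .
\label{gen}
\end{equation}
In terms of $G:=(\rho\ot\sigma)\F$, which commutes with $n$, they are
\[
A^+=a^+\tilde I\,G^{-1},\qquad A=G\,I\,a .
\]

\begin{prop}
\label{inter}
For all $x\in U\g[[h]]$,
\[
\sigma(x)A^+=A^+\,(\rho\ot\sigma)\Delta_h(x),\qquad
A\,\sigma(x)=(\rho\ot\sigma)\Delta_h(x)\,A .
\]
\end{prop}

\noindent\emph{Proof.} For $x\in\g$ we have
$[\sigma(x),a^+_i]=\rho(x)^j_ia^+_j$ and $[\sigma(x),a^i]=-\rho(x)^i_ja^j$.
These are the two identities with $a^+,a,\Delta$ in place of $A^+,A,\Delta_h$.
They are multiplicative in $x$, so they hold for all $x$. Now use the first
formula in (\ref{twist}) and the fact that $I,\tilde I$ commute with the image
of $\sigma$. $\Box$

\medskip
\noindent\emph{Remark 1.} Proposition~\ref{inter} is the $U_h\g$-covariance of
the generators, for which the formulae (\ref{gen}) were designed
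\cite{fiojmp,fiore}. The next proposition explains the normalization
(\ref{norm}).

\begin{prop}
\label{mono}
Let $L:=1+(z-1)AA^+$. Then $A^+A=(n)_z$, and
\begin{equation}
L=z\,q^{2n/N}\,(\rho\ot\sigma)(\R_{21}\R).
\label{key}
\end{equation}
\end{prop}

\noindent\emph{Proof.} On $\Hh_{m+1}$ we have
$A^+A=\tilde I(m)I(m)\,a^+a=(m+1)_z$, and on $\Hh_0$ we have $A^+A=0$.

On $V\ot\Hh_m$ the operator $p:=aa^+/(m+1)$ is idempotent, because $a^+a=m+1$
on $\Hh_{m+1}$. By (\ref{norm}), $AA^+=(m+1)_z\,GpG^{-1}$ there. Hence
\[
L=G\left[1+(z^{m+1}-1)\,p\right]G^{-1}=G\,z^{aa^+}G^{-1}.
\]
On the other hand $\R_{21}\R=\F q^t\F^{-1}$ by (\ref{twist}), and
\[
(\rho\ot\sigma)(t/2)=e_{ij}\ot a^+_ja^i-n/N=\pm(aa^+-1)-n/N .
\]
So $(\rho\ot\sigma)(\R_{21}\R)=z^{-1}q^{-2n/N}\,Gz^{aa^+}G^{-1}$. $\Box$

\medskip
From $A^+A=(n)_z$ and the definition of $L$ we get at once
\begin{equation}
A^+L=z^nA^+,\qquad LA=Az^n=z^{n+1}A,\qquad (L-z^{n+1})(L-1)=0 .
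\label{spec}
\end{equation}

\begin{prop}
\label{exch}
The following exchange relations hold:
\begin{equation}
z\,LA^+_2=A^+_2\,TL_2T,\qquad z\,A_2L=TL_2T\,A_2 .
\label{exchange}
\end{equation}
\end{prop}

\noindent\emph{Proof.} Put $Q:=(\rho\ot\sigma)(\R_{21}\R)$. By (\ref{quasi}),
\[
(\id\ot\Delta_h)(\R_{21}\R)=\R_{21}\,(\R_{31}\R_{13})\,\R_{12},
\]
and $\rho\ot\rho\ot\sigma$ maps the right-hand side to
$q^{-2/N}\hat RQ_2\hat R$. Proposition~\ref{inter}, applied to the second tensor
factor of $\R_{21}\R$, therefore gives
\[
QA^+_2=q^{-2/N}A^+_2\,\hat RQ_2\hat R,\qquad
A_2Q=q^{-2/N}\hat RQ_2\hat R\,A_2 .
\]
Insert (\ref{key}). The powers of $q^{2/N}$ cancel, because $nA^+=A^+(n+1)$ and
$An=(n+1)A$. Finally, $TL_2T=z\,\hat RL_2\hat R$. $\Box$

\section{Realization of the deformed commutation relations}
\label{real}

The DCR are now a formal consequence of (\ref{hecke}), (\ref{spec}),
(\ref{exchange}) and the normalization (\ref{norm}). The three cancellations
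are carried out in Appendix~\ref{proofthm}.

\begin{theorem}[Fiore]
\label{main}
Let $\g=sl(N)$, let $\F$ be any twist, and let $I,\tilde I$ satisfy
(\ref{norm}). In both the Weyl and the Clifford case, the elements
$A^i,A^+_i\in\A[[h]]$ defined by (\ref{gen}) satisfy the relations (\ref{dcr}).
\end{theorem}

\noindent\emph{Remark 2.} The element $\R_{21}^{-1}=\F_{21}q^{-t/2}\F^{-1}$ also
satisfies (\ref{quasi}). Using it in place of $\R$ replaces $q$ by $q^{-1}$ and
$\hat R$ by $\hat R^{-1}$ throughout the proof. So with $z^{-1}$ in place of $z$
in (\ref{norm}), the elements (\ref{gen}) satisfy the other version of the DCR,
in which $q^{\pm1}\hat R$ is replaced by its inverse.

\section{Final remarks and conclusions}
\label{concl}

In Ref.~\cite{fiore} the twist is required to be \emph{minimal}. This means
that its coassociator
\[
\phi:=\F_{12,3}^{-1}\F_{12}^{-1}\F_{23}\F_{1,23},\qquad
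\F_{12,3}:=(\Delta\ot\id)\F,\quad\F_{1,23}:=(\id\ot\Delta)\F,
\]
is the KZ one. Theorem~\ref{main} contains this case and shows that the
requirement can be dropped. The $q$-number in (\ref{norm}), which in
\cite{fiore} has to be matched against a ratio of $\Gamma$-functions, comes here
from exponentiating a multiple of a projector.

The e-print \cite{fiore} also states, without proof, an analogue for the
$so(N)$-covariant Weyl algebra (its Theorem 2). It uses a minimal twist and
$A^+=va^+v^{-1}G^{-1}$, with $v$ a certain $\g$-invariant. Our argument does not
cover this case, since $\hat R$ then has three eigenvalues. In fact the
statement cannot hold in that form. With $\rho,\sigma,G,P^F$ now referring to
$so(N)$, we show in Appendix~\ref{proofso} the following.

\begin{prop}
\label{so}
Let $\g=so(N)$ be simple and let $\F$ be minimal. Let $v$ be any invertible
operator on the bosonic Fock space that commutes with $\sigma(U\g)$. Then
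$A^+=va^+v^{-1}G^{-1}$ does not satisfy $A^+A^+_2(1-P^F)=0$.
\end{prop}

This does not affect the existence of deforming maps for $so(N)$. We do not give
a corrected formula for them here.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{main}}
\label{proofthm}

We verify (\ref{dcr2}). Put $D:=T-z$. Since $zT^{-1}=D+1$, the exchange
relations (\ref{exchange}) become
\begin{align}
LA^+_2\,(D+1)&=A^+_2\,TL_2, \label{e1}\\
(D+1)\,A_2L&=L_2T\,A_2 . \label{e2}
\end{align}
The powers of $z$ are distinct elements of the field $\cn((h))$. So, by
(\ref{spec}),
\begin{equation}
L-z^k\ \text{ is invertible on }V\ot\Hh_m\ \text{ whenever }k\ne0,\ m+1 .
\label{inv}
\end{equation}
The same holds for $L_2-z^k$ on $V\ot V\ot\Hh_m$.

\medskip
\noindent\emph{Two creators.} Let $W:=A^+A^+_2$ on $V\ot V\ot\Hh_m$. By
(\ref{spec}), $A^+LA^+_2=z^{m+2}W$ and $WL_2=z^{m+1}W$. Multiplying (\ref{e1})
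by $A^+$ on the left gives
\[
z^{m+2}W(D+1)=W(D+z)L_2=WDL_2+z^{m+2}W .
\]
Thus $WD\,(L_2-z^{m+2})=0$, and $WD=0$ by (\ref{inv}).

\medskip
\noindent\emph{Two annihilators.} Let $W':=A_2A$ on $\Hh_{m+2}$; it vanishes on
$\Hh_0$ and $\Hh_1$. By (\ref{spec}), $A_2LA=z^{m+2}W'$ and $L_2W'=z^{m+1}W'$.
Multiplying (\ref{e2}) by $A$ on the right gives
\[
z^{m+2}(D+1)W'=L_2(D+z)W'=L_2DW'+z^{m+2}W' .
\]
Thus $(L_2-z^{m+2})\,DW'=0$, and $DW'=0$ by (\ref{inv}).

\medskip
\noindent\emph{The mixed relation.} Let $X:=A^+_2TA_2$ on $V\ot\Hh_m$. If $m=0$,
then $X=0$ and $aa^+=1$, so $AA^+=1$ by (\ref{norm}), as required. Let $m\ge1$.
On $V\ot\Hh_m$ we have $L_2A_2=z^mA_2$ and $A^+_2A_2=(m)_z$, whence
$A^+_2(D+1)A_2=X+1-z^m$. Multiplying (\ref{e1}) by $A_2$ on the right gives
$L(X+1-z^m)=z^mX$, that is,
\[
(L-z^m)(1+X)=z^m(L-1).
\]
By (\ref{spec}) and the definition of $L$ we also have
\[
(L-z^m)\,AA^+=z^m(z-1)\,AA^+=z^m(L-1).
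\]
Hence $AA^+=1+X$ by (\ref{inv}). $\Box$

\subsection{Proof of Proposition \ref{so}}
\label{proofso}

This subsection is not needed for Theorem~\ref{main}. Since $v$ commutes with
$G$, its only effect is to conjugate all the $A^+_i$, so we may take $v=1$. Put
$\mu:=a^+a^+_2$ and omit the symbol $\rho\ot\rho\ot\sigma$. As in the proof of
Proposition~\ref{inter}, $G^{-1}a^+_2=a^+_2\F^{-1}_{1,23}$. Therefore
\[
A^+A^+_2=\mu\,\F^{-1}_{1,23}\F^{-1}_{23}
=\mu\,\phi^{-1}\F^{-1}_{12,3}\F^{-1}_{12}.
\]
Since $\F_{12,3}$ commutes with $P_{12}$, the relation in question is equivalent
to $\mu\,\phi^{-1}(1-P_{12})=0$.

We test this on $V\ot V\ot\Hh_1=V^{\ot3}$, where $\mu$ multiplies three linear
polynomials. Take the $e_i$ orthonormal and put
$K(e_i\ot e_j):=\delta_{ij}\,e_k\ot e_k$. Up to a common nonzero factor, $t_{12}$
and $t_{23}$ act as $x:=P_{12}-K_{12}$ and $y:=P_{23}-K_{23}$. The expansion of
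the KZ coassociator \cite[Sect.~XIX.6]{kassel} gives
\[
\phi^{-1}=1+c_2h^2[x,y]+c_3h^3\big([x,[x,y]]-[y,[y,x]]\big)+O(h^4),
\]
where $c_3$ is a nonzero multiple of $\zeta(3)$.

Put $k_{ij}:=\mu K_{ij}$. Direct evaluation gives
\[
\mu x=\mu-k_{12},\quad k_{12}x=(1-N)k_{12},\quad
k_{13}x=k_{23}-k_{12},\quad k_{23}x=k_{13}-k_{12}.
\]
The rules for $y$ follow by exchanging the labels $1$ and $3$. Hence
$\mu xy=\mu-k_{13}=\mu yx$, so that $\mu[x,y]=0$, and
\[
\mu[x,[x,y]]=-k_{12}[x,y]=(N-2)(k_{13}-k_{23}).
\]
By symmetry, $\mu[y,[y,x]]=(N-2)(k_{13}-k_{12})$. It follows that
\[
\mu\,\phi^{-1}(1-P_{12})=c_3h^3(N-2)(k_{13}-k_{23})+O(h^4).
\]
This is nonzero on $e_1\ot e_2\ot e_1$. $\Box$

\begin{thebibliography}{99}

\bibitem{puwo} W.~Pusz and S.~L.~Woronowicz, \emph{Twisted second
quantization}, Rep. Math. Phys. 27 (1989), 231.

\bibitem{pusz} W.~Pusz, \emph{Twisted canonical anticommutation relations},
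Rep. Math. Phys. 27 (1989), 349.

\bibitem{wezu} J.~Wess and B.~Zumino, \emph{Covariant differential calculus on
the quantum hyperplane}, Nucl. Phys. Proc. Suppl. 18B (1991), 302.

\bibitem{pillin} M.~Pillin, \emph{On the deformability of Heisenberg algebras},
Commun. Math. Phys. 180 (1996), 23.

\bibitem{fiore} G.~Fiore, \emph{Drinfel'd twist and $q$-deforming maps for Lie
group covariant Heisenberg algebras}, Rev. Math. Phys. 12 (2000), 327;
q-alg/9708017. Our references to statements are to the e-print.

\bibitem{dr} V.~G.~Drinfel'd, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1
(1990), 1419.

\bibitem{fiojmp} G.~Fiore, \emph{Deforming maps for Lie group covariant creation
and annihilation operators}, J. Math. Phys. 39 (1998), 3437; q-alg/9610005.

\bibitem{bloh} C.~Blohmann, \emph{Covariant realization of quantum spaces as
star products by Drinfeld twists}, math/0209180.

\bibitem{fiorev} G.~Fiore, \emph{Embedding $q$-deformed Heisenberg algebras into
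undeformed ones}, Rep. Math. Phys. 43 (1999), 101; \emph{On $q$-deformations of
Clifford algebras}, math/0002194.

\bibitem{chuzu} C.-S.~Chu and B.~Zumino, \emph{Realization of vector fields for
quantum groups as pseudodifferential operators on quantum spaces},
q-alg/9502005.

\bibitem{gusa} D.~Gurevich and P.~Saponov, \emph{Quantum doubles of Fock type
and bosonization}, arXiv:2212.12699.

\bibitem{okve} A.~Okounkov and A.~Vershik, \emph{A new approach to
representation theory of symmetric groups}, Selecta Math. 2 (1996), 581.

\bibitem{isog} A.~P.~Isaev and O.~Ogievetsky, \emph{Representations of A-type
Hecke algebras}, arXiv:0912.3701.

\bibitem{lera} R.~Leduc and A.~Ram, \emph{A ribbon Hopf algebra approach to the
irreducible representations of centralizer algebras: the Brauer, Birman--Wenzl,
and type A Iwahori--Hecke algebras}, Adv. Math. 125 (1997), 1.

\bibitem{kassel} C.~Kassel, \emph{Quantum Groups}, Graduate Texts in
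Mathematics 155, Springer, 1995.

\end{thebibliography}
\end{document}
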